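\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title[Depth and vanishing theorems]{Depth and vanishing theorems for proper morphisms between complex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ler}{Ler}
\DeclareMathOperator{\Res}{Res}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\bR}{\mathbf R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
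\newtheorem{step}{Step}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We strengthen Fujino's strict support condition for analytic simple normal crossing pairs to a sharp lower bound for the depth of higher direct images along any analytic subset. The bound and the accompanying vanishing theorem hold for Fujiki morphisms and semipositive twists. By means of a hard Lefschetz theorem on singular K\"ahler spaces, we also obtain a depth bound for log canonical and quasi-log canonical spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $(X,\Delta)$ be an analytic simple normal crossing pair with a boundary $\mathbb R$-divisor $\Delta$, let $f\colon X\to Y$ be projective, and let $\mathcal L$ be a line bundle on $X$. The main theorem of Fujino's paper \cite{F} has two parts. If $\mathcal L-(\omega_X+\Delta)$ is $f$-semiample, then the associated subvarieties of $R^qf_*\mathcal L$ are images of strata. If it is the pull-back of an $\mathbb R$-line bundle which is ample for a projective morphism $\pi\colon Y\to Z$, then $R^p\pi_*R^qf_*\mathcal L=0$ for $p>0$.

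The first part, the strict support condition, says that the local cohomology sheaf $\mathcal H^0_T(R^qf_*\mathcal L)$ is zero whenever $f^{-1}(T)$ has positive codimension in every stratum. We show that this is the first case of a statement in all degrees: codimension $c$ gives the vanishing of $\mathcal H^i_T$ for all $i<c$. We also weaken the hypotheses of both parts. The terminology is explained in Section \ref{sec2}.

\begin{thm}[Main theorem]\label{main}
Let $(X,\Delta)$ be an analytic simple normal crossing pair, where the $\mathbb R$-divisor $\Delta$ has coefficients in $[0,1]$. Let $\mathcal L$ be a line bundle on $X$ and put $\mathcal N:=\mathcal L-(\omega_X+\Delta)$. Let $f\colon X\to Y$ be a proper morphism and let $q\geq0$.
\begin{itemize}
\item[(i)] $($Depth estimate$)$. Suppose that $f$ is Fujiki on every stratum and that $\mathcal N$ is semipositive over $Y$. For a closed analytic subset $T$ of $Y$, put
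\[
c_q(T):=\min_W\,\codim_W\bigl(W\cap f^{-1}(T)\bigr),
\]
where $W$ runs through the strata of $(X,\Delta)$ with $\dim W-\dim f(W)\geq q$. Then
\[
\depth_TR^qf_*\mathcal L\geq c_q(T).
\]
For $q=0$ we have the better bound
\[
\depth_Tf_*\mathcal L\geq\min\{\codim_Xf^{-1}(T),\ c_1(T)+2\}.
\]
\end{itemize}
Now let $\pi\colon Y\to Z$ be proper. Suppose that $g:=\pi\circ f$ is Fujiki on every stratum and that $\mathcal N$ is semipositive with curvature form $\theta$.
\begin{itemize}
\item[(ii)] $($Vanishing theorem$)$. Let $r\geq0$ be an integer such that
\[
\dim df\bigl(\ker(\theta|_W)\cap\ker d(g|_W)\bigr)\leq r
\]
on a dense subset of every stratum $W$. Then $R^p\pi_*R^qf_*\mathcal L=0$ for $p>r$.
\item[(iii)] $($Iterated direct images$)$. If $\pi$ is locally K\"ahler, then, for every $p$ and every closed analytic subset $T$ of $Z$,
\[
\depth_TR^p\pi_*R^qf_*\mathcal L\geq\min_W\,\codim_W\bigl(W\cap g^{-1}(T)\bigr),
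\]
where $W$ runs through all strata.
\end{itemize}
\end{thm}

Unlike the strict support condition, the depth estimate does not pass to singular spaces by taking a resolution, because blowing up lowers codimensions. It holds for them nevertheless. The codimensions may even be measured on a space to which the line bundle descends.

\begin{thm}[Depth estimate for quasi-log canonical spaces]\label{qlc}
Let $V$ be a space with a qlc model $\mu\colon(X,\Theta)\to V$, for example a log canonical pair with a log resolution. Let $f\colon V\to Y$ and $\pi\colon Y\to Z$ be proper morphisms such that $\pi$ and $\pi\circ f$ are locally K\"ahler. Let $\mathcal L$ be the pull-back to $V$ of a line bundle on $Y$, and suppose that $\mu^*\mathcal L-(\omega_X+\Theta)$ is semipositive over $Z$. Then, for every $m$ and every closed analytic subset $T$ of $Z$,
\[
\depth_TR^m(\pi\circ f)_*\mathcal L\geq\min_C\,\codim_{f(C)}\bigl(f(C)\cap\pi^{-1}(T)\bigr),
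\]
where $C$ runs through the strata of $V$.
\end{thm}

The case $f=\mathrm{id}$ is the analogue of Theorem \ref{main} (i). In the case $\pi=\mathrm{id}$, the dimensions of the fibers play no role.

\begin{cor}\label{cor}
\begin{itemize}
\item[(i)] In Theorem \ref{qlc}, suppose that $Z$ is a connected manifold and that, for each stratum $C$, all nonempty fibers of $f(C)\to Z$ have dimension $\dim f(C)-\dim Z$. Then every $R^m(\pi\circ f)_*\mathcal L$ is locally free.
\item[(ii)] Let $(V,\Delta_V)$ be a log canonical pair and let $f\colon V\to Y$ be a projective morphism such that $-(K_V+\Delta_V)$ is $f$-semiample. Then, for all $m$ and $y\in Y$,
\[
\depth\,(R^mf_*\mathcal O_V)_y\geq\min\{\dim f(C)\mid y\in f(C)\},
\]
where $C$ runs through $V$ and its log canonical centers.
\item[(iii)] Let $(Y,\Delta_Y)$ be a quasi-projective log canonical pair such that $Y$ and all its log canonical centers have dimension at least $d$. If $\mu\colon X\to Y$ is a resolution, then every $R^m\mu_*\mathcal O_X$ has depth at least $d$ at every closed point.
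\end{itemize}
\end{cor}

\begin{rem}\label{rem-intro}
(i) Theorem \ref{main} contains \cite[Theorem 1.1]{F}. Projective morphisms are locally K\"ahler, and $f$-semiample $\mathbb R$-line bundles are semipositive over $Y$. Let $S\subset Y$ be a subvariety which is not the image of a stratum. After removing from $Y$ the images of strata contained in $S$, we have $c_0(S)\geq1$. Hence $S$ is not associated to $R^qf_*\mathcal L$. If $\mathcal N=f^*\mathcal H$ with $\mathcal H$ $\pi$-ample, then locally over $Z$ we can choose $\theta$ with $\ker\theta=\ker df$, so that $r=0$.

(ii) The bounds are sharp; see Examples \ref{ex1} and \ref{ex2}.

(iii) Theorem \ref{main} (i) and (ii) allow arbitrary proper morphisms of algebraic varieties. We do not know whether the K\"ahler hypothesis of Theorem \ref{qlc} can be relaxed in the same way.
\end{rem}

The proofs rest on two facts. The first is a hard Lefschetz theorem on a singular K\"ahler space $Y$. For a sheaf $\mathcal G$ such as $R^qf_*\omega_W$ with $W$ a K\"ahler manifold, it exhibits $R^p\pi_*\mathcal G$ as a retract, in degree zero, of $\bR\pi_*\bR\sHom(\Omega^p_Y,\mathcal G)$. Thus higher direct images never lower the depth of such a sheaf (Theorem \ref{lef}). The second is the degeneration and splitting of the weight spectral sequence, also for iterated direct images (Theorem \ref{weight}). We deduce both from a Hermitian form whose values are measures on the base. Hodge modules are not used.

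\medskip

The following earlier results are the closest to ours.

\begin{say}[Koll\'ar's package for pairs]
Koll\'ar's theorems \cite{K1,K2} were extended to simple normal crossing pairs by Ambro \cite{Am} and Fujino. The analytic version \cite{F} uses the split weight spectral sequence of Fujino--Fujisawa--Saito \cite{FFS}, which is the model for Theorem \ref{weight} (i). Other proofs are given in \cite{FF} and \cite{Mu}.
\end{say}

\begin{say}[Harmonic forms]
For smooth metrics, the representation of higher direct images by holomorphic forms is due to Takegoshi \cite{Ta}. Versions with singular metrics can be found in \cite{DPS}, \cite{MQZ}, and \cite[Theorem 1.7]{QSZ}. Proposition \ref{take} is a result of this kind, and we claim no novelty for it. Matsumura \cite{Ma} used Takegoshi's forms to prove a vanishing theorem of Koll\'ar--Ohsawa type on manifolds. Injectivity theorems with a reduced boundary and a semipositive twist were proved in \cite{CP}, \cite{CCM}, and \cite{QSZ}. The relative ones imply the strict support condition in their settings. We owe the idea of combining residues with harmonic forms to these works.
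\end{say}

\begin{say}[Local freeness]
Koll\'ar and Kov\'acs \cite{KK} proved that $R^qf_*\omega_X$ is maximal Cohen--Macaulay if $f$ is an equidimensional projective morphism of varieties and $X$ has rational singularities. In the flat case they obtained the local freeness of $R^qf_*\omega_{X/Y}$. Their proof cuts by ample divisors and splits a Gysin map. Theorem \ref{lef} takes the place of that argument on K\"ahler spaces.
\end{say}

\begin{say}[Depth of log canonical singularities]
In the situation of Corollary \ref{cor} (iii), with $\dim Y\geq d+2$, Alexeev and Hacon \cite[Theorem 1.5]{AH} proved that $\mathcal O_Y$ has depth at least $d+2$, and that $R^m\mu_*\mathcal O_X$ has depth at least $d+1-m$ for $m>0$. Our corollary removes the loss in $m$. The duality argument in Section \ref{sec6} adapts a method of Kov\'acs \cite{Kv} and Koll\'ar \cite{K3}.
\end{say}

Section \ref{sec2} fixes the terminology. Section \ref{sec3} deals with a single stratum, and Section \ref{sec4} with the weight spectral sequences. Theorem \ref{main} is proved in Section \ref{sec5}, and Theorem \ref{qlc} and Corollary \ref{cor} in Section \ref{sec6}.

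All spaces are Hausdorff, second-countable, and reduced. The last condition is no restriction, since $X$ is reduced. The minimum of the empty set and the codimension of the empty set are $+\infty$.

\section{Preliminaries}\label{sec2}

We begin with the notions used in the statements.

\begin{defn}[Simple normal crossing pairs and strata]
Following \cite{F}, $(X,\Delta)$ is an \emph{analytic simple normal crossing pair} if the irreducible components of $X$ and $\Delta$ are smooth and, locally,
\[
X=\{z_1\cdots z_a=0\}\subset\mathbb C^N,\qquad \Delta=\sum_{j>a}b_j\{z_j=0\}|_X
\]
with $b_j\in\mathbb R$. The \emph{strata} are the irreducible components of $X$ and the connected components of the intersections of components of $X$ and of $\Delta^{=1}$. A stratum $W$ is smooth. The union $D_W$ of the strata properly contained in $W$ is a simple normal crossing divisor on $W$.
\end{defn}

\begin{defn}[K\"ahler and Fujiki morphisms]
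A space is \emph{K\"ahler} if it has an open cover with smooth strictly plurisubharmonic functions whose differences are locally real parts of holomorphic functions. A proper morphism is \emph{locally K\"ahler} if every point of the base has a neighborhood with K\"ahler preimage. A proper morphism from a manifold is \emph{Fujiki} if every point of the base has a neighborhood whose preimage admits a proper modification which is a K\"ahler manifold.
\end{defn}

Under a projective morphism to a K\"ahler space, the preimage of a relatively compact open set is K\"ahler \cite[Lemma 4.4]{Fk}. By Chow's lemma, proper morphisms from smooth algebraic varieties are Fujiki.

\begin{defn}[Semipositivity]\label{semipos}
An element $\mathcal N\in\Pic(X)\otimes\mathbb R$ is \emph{semipositive with curvature form} $\theta$ if $\mathcal N=\sum a_i\mathcal A_i$ for real numbers $a_i$ and smooth Hermitian line bundles $\mathcal A_i$ such that $\theta:=\sum a_i\sqrt{-1}\,\Theta(\mathcal A_i)$ is semipositive on every irreducible component of $X$. It is \emph{semipositive over} $Y$ if this holds over each member of an open cover of $Y$.
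\end{defn}

Our theorems are local on the base. We shrink the base so that only finitely many strata and components of divisors occur. Then $\Delta$ defines an element of $\Pic(X)\otimes\mathbb R$. Shrinking does not decrease any of the codimensions in our statements.

\begin{defn}[Qlc models]
A \emph{qlc model} of $V$ is a projective morphism $\mu\colon X\to V$ from an analytic simple normal crossing pair $(X,\Theta)$ with coefficients at most one, such that the natural map
\[
\mathcal O_V\to\mu_*\mathcal O_X(\lceil-\Theta^{<1}\rceil)
\]
is an isomorphism. The \emph{strata of} $V$ are the images of the strata of $(X,\Theta)$.
\end{defn}

Quasi-log canonical spaces (see \cite{Am,Fq}) give examples. For a log canonical pair $(V,\Delta_V)$, take a log resolution and put $K_X+\Theta=\mu^*(K_V+\Delta_V)$. The strata are then $V$ and the log canonical centers.

\begin{defn}[Depth]
Let $T\subset Y$ be a closed analytic subset and let $K$ be a complex of $\mathcal O_Y$-modules which is bounded below. We put
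\[
\depth_TK:=\inf\{i\mid\mathcal H^i_T(K)\neq0\}.
\]
\end{defn}

A lower bound for the depth passes to extensions and to retracts in the derived category. Local cohomology commutes with $\bR\pi_*$ and with $\bR\sHom(\mathcal E,-)$ for any sheaf $\mathcal E$, and these are right derived functors. Hence, for $\pi\colon Y\to Z$ and $T\subset Z$,
\begin{equation}\label{formal}
\depth_T\bR\pi_*\bR\sHom(\mathcal E,K)\geq\depth_{\pi^{-1}(T)}K.
\end{equation}

For a coherent sheaf $\mathcal F$, put $S_j(\mathcal F):=\{y\mid\depth\mathcal F_y\leq j\}$. This is an analytic set of dimension at most $j$, and local duality gives
\begin{equation}\label{localdual}
S_j(\mathcal F)=\bigcup_{i\leq j}\Supp\sExt^{-i}(\mathcal F,\omega^\bullet_Y).
\end{equation}
We use the following theorem of Scheja and Trautmann.

\begin{thm}[{see \cite[Chapter II, Theorem 3.6]{BS}}]\label{scheja}
For a coherent sheaf $\mathcal F$, we have $\depth_T\mathcal F\geq c$ if and only if $\dim(T\cap S_j(\mathcal F))\leq j-c$ for every $j$, where $\dim\emptyset=-\infty$.
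\end{thm}

In particular, $\depth_{\{y\}}\mathcal F=\depth\mathcal F_y$, and a vector bundle on a Cohen--Macaulay space has depth $\codim T$ along $T$.

\begin{say}[Whitney's formula]\label{whitney}
Let $\{\rho_i\}$ be a smooth partition of unity subordinate to a locally finite open cover of a complex manifold. For an alternating \v Cech $a$-cochain $c$ of smooth forms with values in a holomorphic line bundle, put
\[
w(c):=\sum_{i_0,\dots,i_a}\rho_{i_0}\,\dbar\rho_{i_1}\wedge\dots\wedge\dbar\rho_{i_a}\wedge c_{i_0\dots i_a}.
\]
Since $\sum\rho_i=1$, we have $\dbar w(c)=w(\delta c)+(-1)^aw(\dbar c)$. So $w$ is a chain map from the \v Cech--Dolbeault complex to the Dolbeault complex. It is a left inverse of the natural inclusion and therefore induces the canonical isomorphism on cohomology.
\end{say}

\section{Standard setting}\label{sec3}

A \emph{standard triple} $(W,F,h)$ consists of a connected $n$-dimensional complex manifold $W$, a line bundle $F$, and a singular metric $h=e^{-\varphi}$ on $F$ of the following kind. There is a divisor $B=\sum b_jB_j$ with simple normal crossing support and $0<b_j<1$ such that locally
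\[
\varphi=\psi+\sum b_j\log|z_j|^2,\qquad\theta:=\sqrt{-1}\,\partial\dbar\psi\geq0,
\]
where $\psi$ is smooth and $z_j$ is an equation of $B_j$. We write $\mathcal K:=\omega_W\otimes F$ and $\partial_hu:=\partial u-\partial\varphi\wedge u$.

Let $g\colon W\to Z$ be proper. We define
\[
\mathcal P^m\subset g_*(\Omega^{n-m}_W\otimes F)
\]
to be the sheaf of those $u$ which satisfy $\partial_hu=0$ outside $\Supp B$ and $g^*dt\wedge u=0$ for all local holomorphic functions $t$ on $Z$. It is an $\mathcal O_Z$-module. Its sections have two elementary properties.

First, $\sum b_j\,dz_j/z_j\wedge u=\partial u-\partial\psi\wedge u$ is locally bounded. So each $dz_j/z_j\wedge u$ is holomorphic, that is,
\begin{equation}\label{logform}
u\ \text{ is a section of }\ \mathcal V^m:=\Omega_W^{n-m}(\log\lceil B\rceil)(-\lceil B\rceil)\otimes F.
\end{equation}
Second, $\dbar u=\partial_hu=0$ gives $\theta\wedge u=0$. Diagonalizing $\theta$ at a point, we obtain
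\begin{equation}\label{kernel}
\xi\wedge u=0\quad\text{for every $(1,0)$-covector $\xi$ which vanishes on }\ker\theta\cap\ker dg.
\end{equation}

Let $D=\sum D_i$ be a reduced divisor having no common component with $B$, such that $D+B$ has simple normal crossing support. Let $\alpha$ be a smooth $(0,m)$-form with values in $\mathcal K(D)$ and let $u\in\mathcal P^m$. Then $\alpha\wedge\bar u\,e^{-\varphi}$ is a locally integrable form of top degree. We denote its push-forward by
\[
\{\alpha,u\}:=g_*(\alpha\wedge\bar u\,e^{-\varphi}).
\]
This is a complex measure on $Z$. The triple restricts to a standard triple on $D_i$, and the pull-back $u|_{D_i}$ is a section of the sheaf $\mathcal P^{m-1}$ of $D_i$.

\begin{lem}[Residue formula]\label{residue}
If $\alpha$ is a smooth $(0,m-1)$-form with values in $\mathcal K(D)$ and $u\in\mathcal P^m$, then
\[
\{\dbar\alpha,u\}=C_{n,m}\sum_i\{\Res_{D_i}\alpha,\ u|_{D_i}\},
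\]
where $C_{n,m}$ is a nonzero constant. In particular, $\{e,u\}$ is well defined for $e\in R^mg_*\mathcal K$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function with compact support on $Z$. By the definition of $\mathcal P^m$, the $F^{-1}$-valued form $\zeta:=g^*\chi\cdot\bar u\,e^{-\varphi}$ is $\dbar$-closed outside $\Supp B$. Let $s_j$ be the canonical section of $\mathcal O_W(B_j)$, measured with a smooth metric. Put $\tau_\varepsilon:=\prod_j\tau(|s_j|^2/\varepsilon)$, where $\tau$ is smooth, equal to $0$ near $0$, and equal to $1$ on $[1,\infty)$.

The form $\tau_\varepsilon\zeta$ is smooth with compact support. So the usual residue formula gives
\[
\int_W\dbar\alpha\wedge\tau_\varepsilon\zeta\ \pm\int_W\alpha\wedge\dbar\tau_\varepsilon\wedge\zeta
=C_{n,m}\sum_i\int_{D_i}\Res_{D_i}\alpha\wedge\tau_\varepsilon\zeta .
\]
The form $\dbar\tau_\varepsilon$ is a combination of the forms $\dbar\log|s_j|^2$ with uniformly bounded coefficients. By \eqref{logform}, $\dbar\tau_\varepsilon\wedge\bar u$ is uniformly bounded, and it tends to zero almost everywhere. The formula follows by dominated convergence. The last assertion is the case $D=0$.
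\end{proof}

From here to Theorem \ref{lef}, we assume that $W$ has a K\"ahler form $\eta$.

\begin{prop}[{cf.~\cite{Ta,DPS,MQZ,QSZ}}]\label{take}
The map
\[
\lambda\colon\mathcal P^m\to R^mg_*\mathcal K,\qquad u\mapsto[\eta^m\wedge u],
\]
is an isomorphism of $\mathcal O_Z$-modules.
\end{prop}

\begin{proof}
The measure $(\sqrt{-1})^{(n-m)^2}\{\lambda u,u\}$ is a positive multiple of $g_*(|u|_h^2\,\eta^n)$. Hence $\lambda$ is injective. Surjectivity is clear for $m=0$, so let $m>0$.

\setcounter{step}{0}
\begin{step}
Take a germ of $R^mg_*\mathcal K$. Embed a neighborhood of its base point in the ball $\{|t|<2\}$, with the base point at the origin, so that the germ is represented over this neighborhood by a smooth $\dbar$-closed form $\beta$. Put $W_1:=g^{-1}\{|t|<1\}$ and $W^\circ:=W_1\setminus\Supp B$. We may assume $|s_j|^2<e^{-1}$ on $W_1$. Put
\[
\phi_0:=-\log(1-|t|^2),\qquad\phi_j:=-\log(-\log|s_j|^2)\quad(j\geq1),
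\]
and $\eta':=\eta+\varepsilon\sqrt{-1}\,\partial\dbar\sum_{j\geq0}\phi_j$. For small $\varepsilon>0$ we have
\[
\eta'\geq\tfrac12\eta+\varepsilon\sum_{j\geq0}\sqrt{-1}\,\partial\phi_j\wedge\dbar\phi_j .
\]
So the $\partial\phi_j$ are bounded for $\eta'$. Since $\phi_0-\sum_{j\geq1}\phi_j$ is an exhaustion function, $\eta'$ is a complete K\"ahler metric on $W^\circ$. Near each point of $W_1$ it is of Poincar\'e type along $\Supp B$.

We use the $L^2$ norms defined by $\eta'$ and $h':=he^{-|t|^2}$. Near a point of $W_1$, expand an $L^2$ form $\gamma$ in the coordinate frame in which $dz_j$ and $d\bar z_j$ are replaced by $dz_j/z_j$ and $d\bar z_j/\bar z_j$ for the components of $B$. Each coefficient $a$ satisfies
\begin{equation}\label{l2}
\int|a|^2\prod_j|z_j|^{-2-2b_j}(\log|z_j|)^{-2}\leq C\|\gamma\|^2 .
\end{equation}
Since $b_j>0$, the Cauchy--Schwarz inequality gives $\int|a|\prod|z_j|^{-2}\leq C'\|\gamma\|$. Thus $L^2$ convergence implies convergence in $L^1_{\mathrm{loc}}(W_1)$.
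\end{step}

\begin{step}
The form $\beta$ is in $L^2$, because it has type $(n,m)$, $\eta'\geq\eta/2$, and $b_j<1$. Write its harmonic projection as $\eta'^m\wedge u$, where $u$ is an $L^2$ form of type $(n-m,0)$. The curvature $\theta':=\theta+\sqrt{-1}\,\partial\dbar|t|^2$ of $h'$ is semipositive and bounded. The Bochner--Kodaira--Nakano identity on a complete K\"ahler manifold \cite[Chapters VII and VIII]{De} shows that the harmonic form is killed by $\partial_{h'}^*$ as well as by $\dbar^*$. Since $u$ is a constant multiple of its Hodge star, this means
\[
\dbar u=0,\qquad\partial_{h'}u=0.
\]
Hence $\theta'\wedge u=0$. As for \eqref{kernel}, we get $g^*dt_i\wedge u=0$ for all $i$, and therefore $\partial_hu=0$. By \eqref{l2}, the coefficients of $u$ extend holomorphically across $\Supp B$ and vanish there. So $u$ is a section of $\mathcal P^m$ over $\{|t|<1\}$.
\end{step}

\begin{step}
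The form $\eta'^m-\eta^m$ is bounded for $\eta'$, and it is $\dbar$ of a bounded form. Hence the smooth closed form $\gamma:=\beta-\eta^m\wedge u$ lies in the $L^2$ closure of the image of $\dbar$. By completeness and Step 1, it is a limit in $L^1_{\mathrm{loc}}(W_1)$ of forms $\dbar\gamma_\nu$, where each $\gamma_\nu$ is smooth with compact support in $W^\circ$. So its class pairs to zero with $H^{n-m}_c(W_1,F^{-1})$.

Since $W_1$ is proper over a Stein space, $H^m(W_1,\mathcal K)$ is Hausdorff \cite[Lemma II.1]{Pr}. Every continuous functional on it is given by a closed current with compact support, that is, by a class in $H^{n-m}_c(W_1,F^{-1})$. The Hahn--Banach theorem now gives $[\gamma]=0$.
\end{step}
Thus $[\beta]=\lambda u$.
\end{proof}

We record two consequences. First, $R^mg_*\mathcal K$ is a torsion-free sheaf on $g(W)$, and by \eqref{kernel} it vanishes for $m>\dim W-\dim g(W)$. Second, the maps $u\mapsto\eta^m\wedge u$ form an $\mathcal O_Z$-linear quasi-isomorphism from $\bigoplus\mathcal P^m[-m]$ to the direct image of the Dolbeault complex. Hence
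\begin{equation}\label{decomp}
\bR g_*\mathcal K\simeq\bigoplus_mR^mg_*\mathcal K[-m].
\end{equation}

\begin{defn}[Hermitian sheaves]
We equip $R^mg_*\mathcal K$ with the measure-valued Hermitian form
\[
\langle e,\lambda u\rangle:=(\sqrt{-1})^{(n-m)^2}\{e,u\}.
\]
It is $\mathcal O_Z$-sesquilinear, and $\langle e,e\rangle$ is a positive measure which is zero only for $e=0$. A \emph{Hermitian sheaf} on $Z$ is an orthogonal direct summand of a finite orthogonal direct sum of such sheaves, for various $(W,F,h)$, $\eta$, $g$, and $m$. A \emph{morphism} of Hermitian sheaves is an $\mathcal O_Z$-linear map $A$ which has an $\mathcal O_Z$-linear adjoint $A^*$.
\end{defn}

\begin{lem}\label{semisimple}
The kernel and the image of a morphism of Hermitian sheaves are orthogonal direct summands. Hence Hermitian sheaves form an abelian category in which every short exact sequence splits.
\end{lem}

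\begin{proof}
We first show that a self-adjoint endomorphism $A$ of $\mathcal E$ is annihilated by a polynomial with distinct real roots. Extending $A$ by zero, we may assume that $\mathcal E$ is a sum of sheaves $R^mg_*\mathcal K$. Write $\mathcal E=\bigoplus_S\mathcal E_S$, where $\mathcal E_S$ collects the summands with $g(W)=S$. The measures defined by $\mathcal E_S$ are carried by $S$ and give no mass to proper analytic subsets of $S$.

Let $e\in\mathcal E_S$ and $e'\in\mathcal E_{S'}$ with $S\neq S'$. The measure $\langle Ae,e'\rangle=\langle e,Ae'\rangle$ has the above property for both $S$ and $S'$, so it is zero. Thus $A$ preserves each $\mathcal E_S$.

Choose a dense Zariski open subset $S^\circ$ of the smooth locus of $S$ with the following properties for each summand of $\mathcal E_S$. Over $S^\circ$, the map $g$ is a submersion, the sheaf $g_*(\Omega^{n-m}_W\otimes F)$ is locally free and commutes with base change, and $\mathcal P^m$ is a subbundle of it. By Fubini's theorem, the density of $\langle\ ,\ \rangle$ at almost every $s\in S^\circ$ is a positive definite Hermitian form on the fiber of $\mathcal E_S$. The map $A(s)$ is self-adjoint for this form.

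The coefficients of the characteristic polynomial of $A$ are therefore holomorphic and real on the connected manifold $S^\circ$, hence constant. If $a_i$ are its distinct roots, then $\prod(A-a_i)$ vanishes on $S^\circ$. It vanishes on $S$ by torsion-freeness. This proves the claim, and it follows that $\mathcal E=\ker A\oplus\im A$ orthogonally.

Now let $A\colon\mathcal E\to\mathcal E'$ be any morphism. Then $\ker A=\ker A^*A$ is an orthogonal direct summand. Moreover $\mathcal E'=\ker A^*\oplus\im AA^*$, and $\im A$ is orthogonal to $\ker A^*$. Hence $\im A=\im AA^*$. Finally, if $A$ is bijective, then so is $A^*$, and $A^{-1}$ is a morphism.
\end{proof}

Suppose next that $g=\pi\circ f$ for proper morphisms $f\colon W\to Y$ and $\pi\colon Y\to Z$. By \eqref{decomp} for $f$, the Leray spectral sequence degenerates at $E_2$. So the Leray filtration of $R^mg_*\mathcal K$ satisfies
\[
\Ler^p/\Ler^{p+1}=R^p\pi_*R^{m-p}f_*\mathcal K .
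\]
It is induced by the \v Cech degree in the \v Cech--Dolbeault complex of $f^{-1}\mathfrak U$, where $\mathfrak U$ is a locally finite Stein cover of $Y$. We put
\[
\mathcal P^m_{<p}:=\{u\in\mathcal P^m\mid f^*\alpha\wedge u=0\text{ for all local sections $\alpha$ of }\Omega^p_Y\},
\]
where $\Omega^p_Y$ is the sheaf of K\"ahler differentials of degree $p$.

If $Y$ has a K\"ahler form $\sigma$, then applying $\partial$ to the differences of its local potentials gives a class in $H^1(Y,\Omega_Y^1)$. We let $\kappa_p\in H^p(Y,\Omega^p_Y)$ be its $p$th power, multiplied by the universal constant for which $f^*\kappa_p$ is the Dolbeault class of $f^*\sigma^p$.

\begin{prop}\label{leray}
\begin{itemize}
\item[(i)] $\Ler^p$ is orthogonal to $\lambda(\mathcal P^m_{<p})$.
\item[(ii)] If $Y$ is K\"ahler, then $R^mg_*\mathcal K=\Ler^p\oplus\lambda(\mathcal P^m_{<p})$.
\item[(iii)] If $Y$ is K\"ahler, then evaluation on $\kappa_p$ is a split surjection
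\[
\pi_*\sHom(\Omega^p_Y,R^qf_*\mathcal K)\to R^p\pi_*R^qf_*\mathcal K .
\]
\end{itemize}
\end{prop}

\begin{proof}
Apply \ref{whitney} with a partition of unity pulled back from $Y$. A class in $\Ler^p$ is then represented by a form in the ideal generated by the conjugates of the sections of $f^*\Omega^p_Y$. Its product with $\bar u$ is zero for $u\in\mathcal P^m_{<p}$. This proves (i).

Assertion (ii) is trivial for $p>m$. For $m=p+q$ with $q\geq0$, define an endomorphism $A$ of $R^mg_*\mathcal K$ by
\[
A(\lambda u):=[f^*\sigma^p\wedge\eta^q\wedge u].
\]
It is self-adjoint, because $f^*\sigma^p\wedge\eta^q$ is real. At a point of $W$, write
\[
\eta=\sqrt{-1}\sum\xi_j\wedge\bar\xi_j,\qquad f^*\sigma=\sqrt{-1}\sum a_j\,\xi_j\wedge\bar\xi_j,\qquad u=\sum_{|J|=m}u_J\,\xi_{J^c}.
\]
The $\xi_j$ with $a_j>0$ span the image of $f^*\Omega^1_Y$. The integrand of $\langle A\lambda u,\lambda u\rangle$ is a positive multiple of
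\[
\sum_J|u_J|^2\sum_{I\subset J,\ |I|=p}\ \prod_{j\in I}a_j .
\]
It vanishes exactly when $f^*\Omega^p_Y\wedge u=0$ at the point. Hence $\ker A=\lambda(\mathcal P^m_{<p})$.

For $u\in\mathcal P^m$, define
\[
\Gamma_u\colon\Omega^p_Y\to R^qf_*\mathcal K,\qquad\alpha\mapsto[f^*\alpha\wedge\eta^q\wedge u].
\]
Let $(\alpha_I)$ be a \v Cech cocycle representing $\kappa_p$. Then $(f^*\alpha_I\wedge\eta^q\wedge u)$ is a \v Cech--Dolbeault cocycle of \v Cech degree $p$, and by \ref{whitney} it represents $A\lambda u$. So $A\lambda u$ lies in $\Ler^p$, and its class modulo $\Ler^{p+1}$ is $\Gamma_u(\kappa_p)$. By (i) and Lemma \ref{semisimple},
\[
\im A\subset\Ler^p\subset(\ker A)^\perp=\im A .
\]
This proves (ii). It also shows that $\lambda u\mapsto\Gamma_u(\kappa_p)$ is a surjective morphism of Hermitian sheaves onto $\Ler^p/\Ler^{p+1}$. This morphism splits, and it factors through the map in (iii). Hence (iii) follows.
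\end{proof}

We call a coherent sheaf on $Y$ \emph{pure} if it is a direct summand of a finite direct sum of sheaves $R^qf_*\mathcal K$, for standard triples with $W$ K\"ahler and $f\colon W\to Y$ proper.

\begin{thm}[Hard Lefschetz theorem and depth]\label{lef}
Let $\mathcal G$ be a pure sheaf on $Y$ and let $\pi\colon Y\to Z$ be proper.
\begin{itemize}
\item[(i)] Every $R^p\pi_*\mathcal G$ is pure, and $\bR\pi_*\mathcal G\simeq\bigoplus_pR^p\pi_*\mathcal G[-p]$.
\item[(ii)] If $Y$ is K\"ahler, then $R^p\pi_*\mathcal G$ is a retract of $\bR\pi_*\bR\sHom(\Omega^p_Y,\mathcal G)$. Consequently, for every closed analytic subset $T$ of $Z$,
\[
\depth_TR^p\pi_*\mathcal G\geq\depth_{\pi^{-1}(T)}\mathcal G .
\]
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{decomp} for $f$, the complex $\bR\pi_*\mathcal G$ is a retract of a sum of complexes $\bR(\pi\circ f)_*\mathcal K[q]$. By \eqref{decomp} for $\pi\circ f$, we obtain maps $R^p\pi_*\mathcal G[-p]\to\bR\pi_*\mathcal G$ which induce the identity on $\mathcal H^p$. This gives (i).

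For (ii), regard $\kappa_p$ as a morphism $\mathcal O_Y\to\Omega^p_Y[p]$. Together with (i), it gives morphisms
\[
\pi_*\sHom(\Omega^p_Y,\mathcal G)\to\bR\pi_*\bR\sHom(\Omega^p_Y,\mathcal G)\to\bR\pi_*\mathcal G[p]\to R^p\pi_*\mathcal G .
\]
Up to sign, their composite is evaluation on $\kappa_p$, which is natural in $\mathcal G$. So Proposition \ref{leray} (iii) passes to sums and summands, and the composite is a split surjection. The depth inequality follows from \eqref{formal}.
\end{proof}

\begin{rem}
Let $Y$ have rational singularities and let $\pi$ be locally K\"ahler. Locally over $Z$, the sheaf $\omega_Y$ is pure, and it is Cohen--Macaulay. Hence $\depth_TR^p\pi_*\omega_Y\geq\codim_Y\pi^{-1}(T)$. For equidimensional projective morphisms of varieties, this is due to Koll\'ar and Kov\'acs \cite{KK}.
\end{rem}

Finally, we weaken the K\"ahler assumption on $W$.

\begin{lem}\label{fujiki}
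Let $(W,F,h)$ be a standard triple and let $g\colon W\to Z$ be proper. Let $\nu\colon\widetilde W\to W$ be a proper modification from a K\"ahler manifold such that $\nu^*B$ has simple normal crossing support. Then $\widetilde F:=\nu^*F(-\lfloor\nu^*B\rfloor)$, with the metric $\nu^*h$, defines a standard triple on $\widetilde W$. Pull-back of forms gives isomorphisms
\[
\mathcal K\simeq\bR\nu_*\widetilde{\mathcal K},\qquad\mathcal P^m\simeq\widetilde{\mathcal P}^m
\]
which preserve $\{\ ,\ \}$. Moreover, for every closed analytic subset $T$ of $Z$,
\[
\depth_TR^mg_*\mathcal K\geq\codim_Wg^{-1}(T).
\]
\end{lem}

\begin{proof}
The divisor of the new triple is the fractional part of $\nu^*B$. Since $b_j<1$, we have $\lfloor\nu^*B\rfloor\leq\nu^*\lceil B\rceil-(\nu^*B)_{\mathrm{red}}$. Logarithmic forms pull back to logarithmic forms, so we get maps
\[
\nu^*\mathcal V^m\to\Omega^{n-m}_{\widetilde W}\otimes\widetilde F .
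\]
Conversely, holomorphic forms descend from $\widetilde W$ to $W$ by Hartogs' theorem. Hence $\mathcal K=\nu_*\widetilde{\mathcal K}$ and, by \eqref{logform}, $\mathcal P^m=\widetilde{\mathcal P}^m$. The higher direct images $R^i\nu_*\widetilde{\mathcal K}$ vanish by Proposition \ref{take}. The pairing is an integral, so it is preserved.

Put $\tilde g:=g\circ\nu$ and let $\eta$ be a K\"ahler form on $\widetilde W$. Using \eqref{decomp} for the last arrow, we obtain
\[
\mathcal P^m\to\bR g_*\mathcal V^m\to\bR\tilde g_*(\Omega^{n-m}_{\widetilde W}\otimes\widetilde F)\xrightarrow{\ \eta^m\ }\bR\tilde g_*\widetilde{\mathcal K}[m]\to R^mg_*\mathcal K .
\]
The composite is the isomorphism $\lambda$. So $R^mg_*\mathcal K$ is a retract of $\bR g_*\mathcal V^m$. Since $\mathcal V^m$ is a vector bundle on $W$, we conclude by \eqref{formal}.
\end{proof}

Through Lemma \ref{fujiki}, we transport $\lambda$, the Hermitian form, \eqref{decomp}, and Proposition \ref{leray} from $\widetilde W$ to $W$.

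\section{Weight spectral sequences}\label{sec4}

Let $(X,\Delta)$, $\mathcal L$, and $\mathcal N$ be as in Theorem \ref{main}. Throughout this section, we assume that $\mathcal N$ is semipositive and that there are finitely many strata, each having a modification as in Lemma \ref{fujiki}. Under the hypotheses of our theorems, this is achieved by shrinking the base and resolving singularities.

Put $F:=\mathcal L\otimes\omega_X(\lfloor\Delta\rfloor)^{-1}$ and $B:=\Delta-\lfloor\Delta\rfloor$. With the notation of Definition \ref{semipos}, the equality $F=B+\sum a_i\mathcal A_i$ in $\Pic(X)\otimes\mathbb R$ is a real combination of relations in $\Pic(X)$. So curvature forms of smooth metrics satisfy the same equality up to $\sqrt{-1}\,\partial\dbar$ of a smooth function on $X$. It follows that $F$ has a singular metric $h$ whose restriction to each stratum $W$ defines a standard triple, with divisor $B|_W$ and form $\theta|_W$.

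Iterated residues give isomorphisms $\mathcal L|_W\simeq\omega_W(D_W)\otimes F$. Up to sign, they are compatible with taking residues along the components of $D_W$. We put
\[
\mathcal K_W:=\mathcal L|_W(-D_W)\simeq\omega_W\otimes F .
\]
Let $\mathcal L^k\subset\mathcal L$ be the subsheaf of sections which vanish on all strata of dimension less than $k$. Sorting monomials in local coordinates by the smallest stratum on which they are nonzero, we see that
\[
\gr^k\mathcal L:=\mathcal L^k/\mathcal L^{k+1}=\bigoplus_{\dim W=k}\mathcal K_W .
\]
For a proper morphism $f\colon X\to Y$, we filter $\mathcal M:=R^qf_*\mathcal L$ by the images $\mathcal M^k$ of $R^qf_*\mathcal L^k$.

\begin{thm}\label{weight}
\begin{itemize}
\item[(i)] The spectral sequence $R^qf_*\gr^k\mathcal L\Rightarrow R^qf_*\mathcal L$ degenerates at $E_2$, and $d_1$ is a morphism of Hermitian sheaves. In particular, $\gr^k\mathcal M$ is a direct summand of $\bigoplus_{\dim W=k}R^qf_*\mathcal K_W$.
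\item[(ii)] Let $\pi\colon Y\to Z$ be proper and let $Y$ be K\"ahler. Then the spectral sequence $R^p\pi_*\gr^k\mathcal M\Rightarrow R^p\pi_*\mathcal M$ degenerates at $E_2$, and $\gr^kR^p\pi_*\mathcal M$ is a direct summand of $R^p\pi_*\gr^k\mathcal M$.
\end{itemize}
\end{thm}

Both parts will follow from one comparison lemma. For a Hermitian sheaf $\mathcal E$ on $Z$, let $\mathcal E^\dagger$ be the sheaf of conjugate $\mathcal O_Z$-linear maps from $\mathcal E$ to the sheaf of complex measures. For a morphism $A$, put $A^\dagger(\ell):=\ell\circ A^*$. This defines a covariant additive functor, which is exact by Lemma \ref{semisimple}. The map
\[
\iota\colon\mathcal E\to\mathcal E^\dagger,\qquad e\mapsto\langle e,\,\cdot\,\rangle,
\]
is natural and injective.

\begin{lem}\label{compare}
Let $(H,d)$ be a complex of Hermitian sheaves with an additional finite grading $H=\bigoplus H_k$ such that $d(H_k)\subset H_{k+1}$. Filter $H^\dagger$ by the subcomplexes $\bigoplus_{j\geq k}H_j^\dagger$. Let $\Phi\colon\mathcal C\to H^\dagger$ be a morphism of finitely filtered complexes. Suppose that the terms of $E_1(\mathcal C)$ are identified with those of $H$ in such a way that $E_1(\Phi)=\iota$. Then $d_1=d$, and the spectral sequence of $\mathcal C$ degenerates at $E_2$.
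\end{lem}

\begin{proof}
The spectral sequence of $H^\dagger$ has $(E_1,d_1)=(H^\dagger,d^\dagger)$, and all its later differentials are zero. We have $\iota d_1=d^\dagger\iota=\iota d$, so $d_1=d$. By the exactness of $\dagger$, the map $E_2(\Phi)$ is the map $\iota$ for the cohomology of $H$. It is therefore injective. By induction, $d_s=0$ for all $s\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Put $g:=\pi\circ f$, where $\pi=\mathrm{id}$ for (i). Step 1 constructs a comparison map and proves (i). Steps 2 and 3 prove (ii).

\setcounter{step}{0}
\begin{step}
Choose locally finite Stein covers $\mathfrak U=\{U_i\}$ of $Y$ and $\{V_j\}$ of $X$, with smooth partitions of unity. For a coherent sheaf $\mathcal F$ on $X$, let $\mathcal C^{a,b}(\mathcal F)$ be the sheaf on $Z$ given by
\[
O\mapsto\prod_{\substack{i_0<\dots<i_a\\ j_0<\dots<j_b}}\mathcal F\bigl(g^{-1}(O)\cap f^{-1}(U_{i_0\dots i_a})\cap V_{j_0\dots j_b}\bigr).
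\]
These open sets are Stein when $O$ is. So the total complex $(\mathcal C(\mathcal F),\delta)$ is exact as a functor of $\mathcal F$, and it computes $\bR g_*\mathcal F$. We restrict to a stratum $W$ and apply \ref{whitney}, first in $j$ and then in $i$. This gives a chain map $w_W$ from $\mathcal C(\mathcal L)$ to the direct image of the Dolbeault complex of $\mathcal L|_W=\mathcal K_W(D_W)$. The maps $w_W$ commute with restriction to smaller strata.

Consider the Hermitian sheaves
\[
\mathcal E^m_k:=R^mg_*\gr^k\mathcal L=\bigoplus_{\dim W=k}R^mg_*\mathcal K_W ,
\]
and let $d\colon\mathcal E^m_k\to\mathcal E^{m+1}_{k+1}$ be the connecting map. Define $\Phi\colon\mathcal C^m(\mathcal L)\to\bigoplus_k(\mathcal E^m_k)^\dagger$ by
\[
\Phi(c)(\lambda u):=(\sqrt{-1})^{(k-m)^2}\{w_W(c),u\},
\]
where $u$ is a section of the sheaf $\mathcal P^m$ of a $k$-dimensional stratum $W$. Lemma \ref{residue} gives
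\begin{equation}\label{chain}
\Phi(\delta c)(e')=\Phi(c)(\varrho e').
\end{equation}
Here $\varrho\colon\mathcal E^{m+1}_{k+1}\to\mathcal E^m_k$ is the $\mathcal O_Z$-linear map whose components are constant multiples of the maps $\lambda u\mapsto\lambda(u|_{W'})$, for the components $W'$ of $D_W$.

Let $c\in\mathcal C^m(\mathcal L^k)$. Then the components of $\Phi(c)$ of index less than $k$ vanish, and the $k$th component depends only on the image of $c$ in $\mathcal C^m(\gr^k\mathcal L)$. If this image is a cocycle with class $e$, then the $k$th component is $\iota(e)$. In that case $\delta c\in\mathcal C^{m+1}(\mathcal L^{k+1})$ represents $de$, and \eqref{chain} becomes
\[
\langle de,e'\rangle=\langle e,\varrho e'\rangle .
\]
So $d$ is a morphism of Hermitian sheaves with $d^*=\varrho$. By \eqref{chain}, $\Phi$ is a filtered chain map from $\mathcal C(\mathcal L)$ to $(\mathcal E^\dagger,d^\dagger)$. Now (i) follows from Lemmas \ref{compare} and \ref{semisimple}.
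\end{step}

\begin{step}
Assume that $Y$ is K\"ahler. The map $d$ is induced by a morphism
\[
\bR f_*\gr^k\mathcal L\to\bR f_*\gr^{k+1}\mathcal L[1].
\]
So it preserves the Leray filtration. By Proposition \ref{leray} (ii), $(\mathcal E,d,\Ler)$ is a filtered complex of Hermitian sheaves. Its spectral sequence has
\[
E_0^{p,q}=\bigoplus_kR^p\pi_*R^qf_*\gr^k\mathcal L .
\]
Up to sign, $d_0$ is obtained by applying $R^p\pi_*$ to the differential $d_1$ in (i). The kernel and the image of the latter are direct summands. Hence the row $H:=E_1^{\bullet,q}$ has the terms
\[
H^p=\bigoplus_kR^p\pi_*\gr^k\mathcal M .
\]
It is a complex of Hermitian sheaves whose differential raises $k$ by one.

By Proposition \ref{leray}, the subsheaf $(\Ler^p)^\dagger\subset\mathcal E^\dagger$ consists of the functionals which vanish on all the sheaves $\lambda(\mathcal P^m_{<p})$. The proof of Proposition \ref{leray} (i) shows that $\Phi$ maps $\bigoplus_{a\geq p}\mathcal C^{a,\bullet}(\mathcal L)$ into $(\Ler^p)^\dagger$. Passing to the rows $E_1^{\bullet,q}$ of these two filtrations, we obtain a chain map
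\[
\Psi\colon\pi_*\mathcal C^\bullet(\mathfrak U,\mathcal M)\to H^\dagger ,
\]
where $\mathcal C^\bullet(\mathfrak U,\mathcal M)$ is the \v Cech resolution of $\mathcal M$. Cochains with values in $\mathcal M^k$ lift to $R^qf_*\mathcal L^k$. Hence $\Psi$ respects the filtrations indexed by $k$.
\end{step}

\begin{step}
We check that, for the filtrations indexed by $k$, we have $E_1(\Psi)=\iota$. Let $x$ be a germ of $R^p\pi_*\gr^k\mathcal M$, and let $\mathcal Z\subset R^qf_*\gr^k\mathcal L$ be the kernel of $d_1$. By (i), $\mathcal Z$ is the image of $R^qf_*\mathcal L^k$, and the surjection $\mathcal Z\to\gr^k\mathcal M$ splits. So $x$ lifts to a \v Cech $p$-cocycle with values in $\mathcal Z$. We lift this cocycle to an element $c\in\mathcal C^{p,q}(\mathcal L^k)$ which is closed in the second direction.

The Leray spectral sequence of $\gr^k\mathcal L$ degenerates at $E_2$. Hence the image of $c$ in $\mathcal C^{p,q}(\gr^k\mathcal L)$ becomes a total cocycle after adding terms with $a>p$. The class $e\in\Ler^p\mathcal E^{p+q}_k$ of this cocycle represents $x$ in $H$. The added terms contribute only to $(\Ler^{p+1})^\dagger$. So the $k$th component of $\Phi(c)$ is congruent to $\iota(e)$ modulo $(\Ler^{p+1})^\dagger$, which means that $E_1(\Psi)(x)=\iota(x)$.
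\end{step}
Lemma \ref{compare}, applied to $\Psi$, and Lemma \ref{semisimple} now give (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

After shrinking the base, we are in the setting of Section \ref{sec4}.

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Theorem \ref{weight} (i), the sheaf $R^qf_*\mathcal L$ is an iterated extension of direct summands of sums of the sheaves $R^qf_*\mathcal K_W$. Such a sheaf is zero unless $\dim W-\dim f(W)\geq q$. By Lemma \ref{fujiki}, its depth along $T$ is at least $\codim_W(W\cap f^{-1}(T))$. This proves the first inequality.

For the second, we use the triangle
\begin{equation}\label{triangle}
(\tau_{\geq1}\bR f_*\mathcal L)[-1]\to f_*\mathcal L\to\bR f_*\mathcal L\xrightarrow{+1}.
\end{equation}
The first term has depth at least $\min_{q\geq1}(c_q(T)+q+1)=c_1(T)+2$. Since $X$ is Cohen--Macaulay, \eqref{formal} shows that the third term has depth at least $\codim_Xf^{-1}(T)$.
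\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By Theorem \ref{weight} (i), it is enough to show that $R^p\pi_*R^qf_*\mathcal K_W=0$ for $p>r$ and every stratum $W$. Put $K:=\ker(\theta|_W)\cap\ker d(g|_W)$. At a point where $\dim df(K)\leq r$, every element of $f^*\Omega_Y^{r+1}$ restricts to zero on $K$. So it lies in the ideal generated by the covectors which vanish on $K$. By \eqref{kernel} and continuity, $\mathcal P^m_{<r+1}=\mathcal P^m$ for every $m$.

Proposition \ref{leray} (i) now gives $\Ler^{r+1}R^mg_*\mathcal K_W=0$. The graded pieces of this sheaf are the $R^p\pi_*R^{m-p}f_*\mathcal K_W$ with $p>r$, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Theorem \ref{weight}, the sheaf $R^p\pi_*R^qf_*\mathcal L$ is an iterated extension of direct summands of sums of the sheaves $R^p\pi_*R^qf_*\mathcal K_W$. Apply Theorem \ref{lef} (ii) and then Lemma \ref{fujiki}.
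\end{proof}

The next two examples show that the estimates are sharp. In both, $A$ is an abelian variety of dimension $a\geq1$.

\begin{ex}\label{ex1}
Let $\Lambda\subset Y:=\mathbb C^n$ be a linear subspace of dimension $c-1$, where $1\leq c<n$. Let $X$ be the product of $A$ and the blow-up of $Y$ along $\Lambda$, and let $E$ be the exceptional divisor on $X$. Put $\Delta:=0$, $\mathcal L:=\mathcal O_X(-E)$, and $T:=\{0\}$. Then $\mathcal N$ is semiample over $Y$, and $f^{-1}(T)=A\times\mathbb P^{n-c}$ has codimension $c$. For $0\leq q\leq a$, the sheaf
\[
R^qf_*\mathcal L=H^q(A,\mathcal O_A)\otimes\mathcal I_\Lambda
\]
has depth exactly $c=c_q(T)$ at the origin.
\end{ex}

\begin{ex}\label{ex2}
Let $\mathcal A$ be an ample line bundle on $A$, let $k\geq2$ and $c\geq0$, and let $X_0$ be the total space of $(\mathcal A^{-1})^{\oplus k}$. Let $X_0\to Y_0$ contract the zero section to a point $v$. Put
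\[
f\colon X:=X_0\times\mathbb C^c\to Y:=Y_0\times\mathbb C^c,\qquad T:=\{(v,0)\},
\]
and let $\Delta$ be the sum of the $k$ coordinate hyperplane bundles. Then $\mathcal L:=\omega_X(\Delta)$ is trivial. We have $\codim_Xf^{-1}(T)=c+k$, and $c_q(T)=c$ for $q\leq a$.

For $1\leq q\leq a$, the sheaf $R^qf_*\mathcal L=H^q(A,\mathcal O_A)\otimes\mathcal O_{\{v\}\times\mathbb C^c}$ has depth exactly $c$. By \eqref{triangle}, the nonzero sheaf $\mathcal H^c_T(R^1f_*\mathcal L)$ injects into $\mathcal H^{c+2}_T(f_*\mathcal L)$. So $\depth_Tf_*\mathcal L=c+2$, however large $k$ is. The pair $(Y,f_*\Delta)$ is log canonical with minimal center $\{v\}\times\mathbb C^c$. Hence Theorem \ref{qlc} and Corollary \ref{cor} (iii) are sharp as well.
\end{ex}

\section{Proof of Theorem \ref{qlc}}\label{sec6}

The remaining point is to locate the set where the graded pieces of a line bundle on $V$, and their direct images, have small depth.

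\begin{proof}[Proof of Theorem \ref{qlc}]
Let $c$ be the minimum in the statement, and write $\mathcal L=f^*\mathcal L_Y$. After shrinking $Z$, the spaces $Y$ and $V$ and all strata of $(X,\Theta)$ are K\"ahler, and $\mu^*\mathcal L-(\omega_X+\Theta)$ is semipositive. Put
\[
E:=\lceil-\Theta^{<1}\rceil,\qquad\Delta:=\Theta+E,\qquad\mathcal L_X:=\mu^*\mathcal L(E).
\]
Then $E$ is an effective Cartier divisor which contains no stratum. The divisor $\Delta$ has coefficients in $[0,1]$ and defines the same strata as $\Theta$. Moreover,
\[
\mu_*\mathcal L_X=\mathcal L,\qquad\mathcal L_X-(\omega_X+\Delta)=\mu^*\mathcal L-(\omega_X+\Theta).
\]
So Section \ref{sec4} applies to $(X,\Delta)$ and $\mathcal L_X$.

\setcounter{step}{0}
\begin{step}
We first reduce the problem to one on $Y$. Apply Theorem \ref{weight} to $X\to V\to Z$ with $q=0$. It gives a filtration of $\mathcal L=\mu_*\mathcal L_X$ whose graded pieces $\mathcal G:=\gr^k\mu_*\mathcal L_X$ are pure. It also shows that it is enough to prove
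\[
\depth_TR^m(\pi\circ f)_*\mathcal G\geq c
\]
for each $k$. By Theorem \ref{lef} (i), the sheaves $\mathcal G_q:=R^qf_*\mathcal G$ are pure, and
\[
R^m(\pi\circ f)_*\mathcal G\simeq\bigoplus_qR^{m-q}\pi_*\mathcal G_q .
\]
By Theorem \ref{lef} (ii), it remains to prove $\depth_{\pi^{-1}(T)}\mathcal G_q\geq c$.
\end{step}

\begin{step}
In the rest of the proof, $W$ runs through the $k$-dimensional strata of $(X,\Delta)$. By Theorem \ref{weight} (i), the natural injection $\mathcal G\to\bigoplus\mu_*\mathcal K_W$ has image $\ker d_1$, so it splits.

Let $s$ be a local section of $\mathcal L$ whose image in $\mathcal L_X$ vanishes on all strata of dimension less than $k$. Since $E$ contains no stratum, $\mu^*s$ vanishes on them too. Hence the above injection factors through the subsheaf $\bigoplus\mathcal L\otimes\mu_*\mathcal O_W(-D_W)$. Using \eqref{decomp} for the third arrow, we obtain morphisms
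\[
\mathcal G\to\bigoplus\mathcal L\otimes\bR\mu_*\mathcal O_W(-D_W)\to\bigoplus\bR\mu_*\mathcal K_W\to\bigoplus\mu_*\mathcal K_W\to\mathcal G
\]
whose composite is the identity. Applying $\bR f_*$ and Theorem \ref{lef} (i), we see that $\mathcal G_q$ is a retract of
\[
\bigoplus\mathcal L_Y\otimes\bR(f\circ\mu)_*\mathcal O_W(-D_W)[q].
\]
\end{step}

\begin{step}
By Step 2 and duality for proper morphisms \cite{RRV}, the sheaf $\sExt^{-i}(\mathcal G_q,\omega^\bullet_Y)$ is a direct summand of
\[
\bigoplus\mathcal L_Y^{-1}\otimes R^{k-q-i}(f\circ\mu)_*\omega_W(D_W).
\]
Apply Theorem \ref{weight} (i) to the pairs $(W,D_W)$, whose strata are strata of $(X,\Theta)$. It shows that the last sheaf is an iterated extension of torsion-free sheaves on varieties $f(C)$, where $C$ is a stratum of $V$. So the support of each of its direct summands is a union of such varieties.

By \eqref{localdual}, $S_j(\mathcal G_q)$ is a union of varieties $f(C)$. Each of them has dimension at most $j$, because $\dim S_j(\mathcal G_q)\leq j$. The definition of $c$ now gives
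\[
\dim\bigl(\pi^{-1}(T)\cap S_j(\mathcal G_q)\bigr)\leq j-c
\]
for every $j$.
\end{step}
By Theorem \ref{scheja}, $\depth_{\pi^{-1}(T)}\mathcal G_q\geq c$, as required in Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), let $T$ be a point of $Z$. Theorem \ref{qlc} shows that the depth at $T$ is at least $\dim Z$, and the Auslander--Buchsbaum formula gives local freeness. For (ii), shrink $Y$, take a log resolution of $(V,\Delta_V)$, and apply Theorem \ref{qlc} with $\pi=\mathrm{id}$, $\mathcal L=\mathcal O_V$, and $T=\{y\}$.

For (iii), take a projective birational morphism $f\colon V\to Y$ such that $K_V+\Delta_V=f^*(K_Y+\Delta_Y)$ and $(V,\Delta_V)$ is divisorial log terminal \cite[Theorem 10.4]{Ff}. Then $V$ has rational singularities \cite[Theorem 5.22]{KM}, so $R^m\mu_*\mathcal O_X\simeq R^mf_*\mathcal O_V$. The log canonical centers of $(V,\Delta_V)$ map onto log canonical centers of $(Y,\Delta_Y)$. Hence (iii) follows from (ii).
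\end{proof}

\end{document}
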